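\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{abc}{Theorem}
\renewcommand{\theabc}{\Alph{abc}}
\newtheorem{abcd}[abc]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cov}{\operatorname{cov}}

\title{Balanced Measures and Local Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Taller proved that a balanced measure on a second countable, locally open-convex, compact median algebra is uniform on a cube. We prove this for Radon measures on all locally convex median algebras, without compactness or countability. We then show that local convexity cannot be removed, even for compact metrizable distributive lattices.
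\end{abstract}

\maketitle

\section{Introduction}

\emph{Topological median algebras} include dendrites, topological distributive lattices and Roller compactifications of CAT(0) cube complexes. Let $M$ be such an algebra, always assumed Hausdorff, with median operator $m$. A Radon probability measure $\mu$ on $M$ is \emph{balanced} if it is fixed by the \emph{self-median operator}
\[ \Phi(\mu)=m_*(\mu^3), \]
where $\mu^3$ is the Radon product. A \emph{cube} in $M$ is the image of a continuous injective morphism $\{0,1\}^I\to M$, for an arbitrary set $I$. The image of the Haar measure is then called \emph{cubical}. Cubical measures are balanced.

These notions are due to Bader and Taller. They proved the converse for \emph{sclocc} algebras, that is, compact second countable ones with a basis of open convex sets \cite[Theorem A]{BT1}. Their later study of stationary measures \cite{BT2} keeps these hypotheses. We determine which of the hypotheses are needed. Call $M$ \emph{convexly separated} if distinct points have disjoint convex neighborhoods, not necessarily open.

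\begin{abc}\label{thm:A}
A Radon probability measure on a topological median algebra is cubical if and only if it is balanced and its support is convexly separated. In particular, every balanced Radon measure on a locally convex median algebra is cubical.
\end{abc}

Here compactness of the support is part of the conclusion. Some regularity of the measure is necessary, as the Dieudonn\'e measure considered in \cite{BT1} shows.

\begin{abcd}\label{cor:B}
An amenable group acting continuously by automorphisms on a non-empty compact locally convex median algebra preserves a cube.
\end{abcd}

The deduction is that of \cite{BT1}. The map $\Phi$ has a fixed point in the compact convex set of invariant Radon probability measures, and we take its support.

One would like to have the classification for all compact median algebras. Our main result is that this is false.

\begin{abc}\label{thm:C}
There is a compact metrizable distributive lattice which carries a balanced measure that is not cubical.
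\end{abc}

We do not decide whether Corollary~\ref{cor:B} needs local convexity.

The example rests on the inequality $2>\sqrt3$. Cut a Brownian path into $3^n$ pieces. To move its endpoint appreciably one must replace about $3^{n/2}$ of them. A random binary subtree of the ternary tree inspects $2^n$ pieces, so it is likely to notice. This lets a rare property of the path be certified by recursive majority. To get a compact lattice we must allow many certificates to be used together. Most of the work is to show that they still cannot certify a typical path.

Several tools are borrowed. Compact semilattices and lattices that are not locally convex go back to Lawson \cite{La}, see also \cite{Gi}, and our semilattice $S$ is a variant of his. Lemma~\ref{lem:Lambda} uses the amplification argument of Bollob\'as and Thomason \cite{BoT}. The recursion in \S\ref{sec:ref} is modeled on percolation estimates on trees \cite{Ly}, and \S\ref{sec:mass} uses size-biased trees as in \cite{LPP}.

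After the preliminaries of \S\ref{sec:review}, we prove Theorem~\ref{thm:A} in \S\ref{sec:lc}. In \S\ref{sec:lattice} we build the lattice and reduce Theorem~\ref{thm:C} to one estimate. In \S\ref{sec:match} we derive that estimate from two propositions, which are proved in \S\ref{sec:ref} and \S\ref{sec:mass}.

\section{A review of median algebras and trees}\label{sec:review}

A set $F\subset M$ is \emph{convex} if $m(F,F,M)\subset F$. Closures of convex sets are convex. A \emph{half-space} $\hs$ is a convex set whose complement $\hs^*$ is convex, both being non-empty. Two disjoint non-empty convex sets are separated by a half-space \cite[Theorem 2.8]{Ro}. A distributive lattice is a median algebra, with $m(x,y,z)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$.

Let $T$ be the tree of finite words in $\{0,1,2\}$. We write $|v|$ for the \emph{level} of $v$, and $u\succeq v$ if $u$ is \emph{below} $v$, that is, extends it. A \emph{binary subtree at $w$} is a subtree rooted at $w$ whose vertices have zero or two children. We use three facts, each proved by induction on the depth.
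\begin{enumerate}
\item[(T1)] A leafless binary subtree at $w$ contains a leaf of every finite binary subtree at $w$.
\item[(T2)] If the vertices at depth $J$ below $w$ are colored in two colors, some binary subtree at $w$ of depth $J$ has all its leaves at that depth and of one color.
\item[(T3)] Among any $n$ vertices at depth $J$ below $w$, at least $\sqrt n$ lie in a common binary subtree at $w$.
\end{enumerate}

\section{The locally convex case}\label{sec:lc}

Cubes are convexly separated, so only one implication of Theorem~\ref{thm:A} needs proof. Let $\mu$ be balanced. Its support is a subalgebra, since $\mu(O)\ge\mu(O_1)\mu(O_2)\mu(O_3)$ whenever $m(O_1,O_2,O_3)\subset O$. We therefore assume that $\mu$ is fully supported and that $M$ is convexly separated.

Call a half-space \emph{thick} if both it and its complement have interior points. The measure $t$ of a closed convex set satisfies $t\ge3t^2-2t^3$, so $t\le\frac12$ or $t=1$. Hence a thick half-space has null boundary and measure $\frac12$. Choose representatives $\hs_i$, $i\in I$, of the thick half-spaces modulo null sets and complementation.

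The $\hs_i$ are independent. Indeed, the joint law of finitely many of them is a balanced measure on a finite median algebra, so it is cubical by \cite[Theorem A]{BT1}. Each $\hs_i$ gives a coordinate of the resulting cube or its negation, and distinct indices give distinct coordinates.

Let $F_i^+$ and $F_i^-$ be the supports of $\mu|_{\hs_i}$ and $\mu|_{\hs_i^*}$. They cover $M$, and they are convex because $\mu$ is balanced.

\begin{lemma}\label{lem:clopen}
$F_i^+\cap F_i^-=\varnothing$.
\end{lemma}

\begin{proof}
Choose compact sets $K^+$ and $K^-$ of measure greater than $\frac14$ in the interiors of $\hs_i$ and $\hs_i^*$. Consider the partition generated by finitely many $\hs_k$ with $k\ne i$. By independence, each of $K^\pm$ meets more than half of its atoms in positive measure, so some atom meets both in positive measure. By compactness there are $x\in K^+$ and $y\in K^-$ such that, for every $k\ne i$, both lie in $F_k^+$ or both lie in $F_k^-$.

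Suppose $z\in F_i^+\cap F_i^-$. Then $z'=m(x,y,z)\in F_i^+\cap F_i^-$, so $z'\neq x$. Take a half-space $\fs$ with $x$ interior to $\fs$ and $z'$ interior to $\fs^*$. For $y'$ near $y$ we have $m(x,y',z)\in\fs^*$, which forces $y'\in\fs^*$. Thus $y$ is interior to $\fs^*$, and by the choice of $x,y$ the representative of $\fs$ is $\hs_i$. But $z'$ is not in the support of $\mu|_\fs$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The $F_i^\pm$ are clopen half-spaces, and they separate points. They define a continuous injective morphism $\iota:M\to\{0,1\}^I$, and $\iota_*\mu$ is the Haar measure. Let $m_2:M^9\to M$ be the median of three medians, and take a compact $K\subset M$ with $\mu(K)>\frac89$.

Fix $c\in\{0,1\}^I$. Independently for each $i$, choose three triples of bits as follows. With probability $\frac1{10}$ all nine bits equal $c_i$. Otherwise exactly four do, namely a random pair in each of two random triples. Each bit is uniform, and $m_2$ takes the value $c_i$. This couples nine Haar distributed points whose image under $m_2$ is $c$. With positive probability all nine lie in $\iota(K)$. Hence $\iota$ maps the compact set $m_2(K^9)$ onto $\{0,1\}^I$. It follows that $M=m_2(K^9)$ and that $\iota$ is an isomorphism of topological median algebras.
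\end{proof}

\section{A compact distributive lattice}\label{sec:lattice}

\subsection*{Labels}
Let $(X,\nu)$ be the Polish probability space of sequences of independent Brownian paths on $[0,1]$. For $x\in X$ and $v\in T$, let $x_v\in X$ consist of the increments of $x$ on the triadic interval $v$, with Brownian rescaling. Then $x_0,x_1,x_2$ are independent with law $\nu$. Let $g_i(x)$ be the endpoint of the $i$-th path, so that
\begin{equation}\label{eq:sum}
g_i(x)=3^{-1/2}\big(g_i(x_0)+g_i(x_1)+g_i(x_2)\big).
\end{equation}
The covariance $\cov(v,v')$ of $g_i(x_v)$ and $g_i(x_{v'})$ is $3^{-||v|-|v'||/2}$ for comparable $v,v'$, and $0$ otherwise. By Gaussian tail bounds, Bernstein's inequality and Borel--Cantelli, there are a Borel set $X_0$ with $\nu(X_0)>0.9$ and an integer $L_0>100$ such that
\begin{equation}\label{eq:typ}
\max_{i\le n^4}|g_i(x_v)|\le n,\qquad
\Big|n^{-4}\sum_{i\le n^4}g_i(x_v)g_i(x_{v'})-\cov(v,v')\Big|\le\frac1n
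\end{equation}
whenever $x\in X_0$, $n\ge L_0$ and $|v|,|v'|\le2n$. Put $\Delta_n(x,y)=\max_{i\le n^4}|g_i(x)-g_i(y)|$.

\subsection*{Parameters}
Fix a small absolute constant $\eps_0>0$ and numbers
\[ 0.6<\theta_1<\theta_1'<\theta_2<\theta_2'<\dots<0.62 .\]
For $j=1,2,\dots$ we choose, in this order, integers
\[ a_j,\ b_j,\ N_j,\ r_j,\ k_{j,1},\dots,k_{j,r_j+1},\ L_j .\]
Here $b_j$ is the least multiple of $a_j$ with $(\theta_j/\theta_j')^{b_j-a_j}\le4^{-a_j}$, so $b_j/a_j$ depends only on $j$. Each of the other integers is sufficiently large in terms of the earlier ones. The required lower bounds appear in the course of the proof. Put
\[ p_j=(\eps_0\,0.999^{a_j-L_{j-1}})^{1.02}. \]

Choose a Borel set $A\subset X_0$ of positive measure, and finite Borel partitions $\{A\}=\cP_1,\cP_2,\dots$ of $A$ into \emph{cells}. We require that each partition refine the previous one, that together they separate points, and that $\Delta_{L_j}(x_v,x'_v)\le100^{-L_j}$ whenever $x,x'$ share a cell of $\cP_j$ and $|v|\le L_j$.

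\subsection*{Particles}
We define a branching process on a probability space $\Omega$. A particle has a position in $T$, a \emph{stage} $j$ and a cell in $\cP_j$. We start with one particle of stage $1$ at the root. A \emph{brood} consists of two particles, placed at a uniformly random pair of children of the parent's position. All random choices are independent.

A particle of stage $j$ ordinarily produces one brood, of its own stage and cell. If it \emph{splits}, it produces instead, for each cell $P'\in\cP_{j+1}$ inside its own, $2^j$ numbered broods of stage $j+1$ and cell $P'$. There are two kinds of splits.
\begin{itemize}
\item \emph{Early:} a particle of stage $j$ at a level in $[a_j,b_j)$ splits with probability $p_j$.
\item \emph{Late:} a particle of stage $j$ at level $b_j$ draws a uniform \emph{index} $i\in\{1,\dots,r_j\}$, and all its descendants at level $k_{j,i}-1$ split.
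\end{itemize}

For $t\in[0,1]$, keep at each split of stage $j$ only the broods numbered at most $2^{tj}$. Let $W_t$ be the set of pairs (position, cell) of the surviving particles. A finite non-empty set $U\subset A$ \emph{claims} the points $x_v$ with $(v,P)\in W_t$ and $x\in U\cap P$. It \emph{accepts} $y\in X$ if some finite binary subtree at the root has $y_u$ claimed for every leaf $u$.

Let $f_y(U)\subset[0,1]\times\Omega$ be the event that $U$ accepts $y$, and let $|f_y(U)|$ be its probability. The event increases with $U$. A claimed point has two claimed children, so
\begin{equation}\label{eq:rec}
f_y=m(f_{y_0},f_{y_1},f_{y_2}),\qquad |f_x(\{x\})|=1\quad(x\in A).
\end{equation}
Call $U$ \emph{thin} if it meets at most $2^j$ cells of $\cP_j$ for every $j$.

\begin{proposition}\label{prop:sound}
For a suitable choice of the parameters there is a Borel set $B\subset X$ with $\nu(B)>\frac12$ such that $|f_y(U)|\le\frac13$ for all $y\in B$ and all thin $U$.
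\end{proposition}

We first deduce Theorem~\ref{thm:C}. Consider the events $\{(t,\omega):W_t(\omega)\in\mathcal W\}$, where $\mathcal W$ is an increasing Borel family. Let $\Lambda$ be their closure in the measure algebra of $[0,1]\times\Omega$. It is a topological distributive lattice containing every $f_y(U)$.

\begin{lemma}\label{lem:Lambda}
$\Lambda$ is compact.
\end{lemma}

\begin{proof}
Condition on the history of the particles of stage at most $j$. This generates a finite $\sigma$-algebra $\mathcal F_j$. Let $F(t)$ be the conditional probability that $W_t\in\mathcal W$. For an integer $h\geq0$ with $t+h/j\le1$, the set $W_{t+h/j}$ contains $2^h$ conditionally independent copies of $W_t$. They are obtained from disjoint blocks of brood numbers at the splits of stage $j$. Thus
\[ 1-F(t+h/j)\le(1-F(t))^{2^h}. \]
Take $h=\lceil\sqrt j\rceil$. Then the event is within $o(1)$ of a set $\{t\ge t_0(\omega)\}$, where $t_0$ is $\mathcal F_j$-measurable with values in $\{0,\frac1j,\dots,1\}$. The error tends to zero with $1/j$, uniformly in $\mathcal W$. So $\Lambda$ is totally bounded.
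\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For a sequence $c=(c_j)$ of non-empty sets $c_j\subset\cP_j$, put $h(c)=\sup_j\frac1j\log_2|c_j|$. Let $c(U)$ list the cells met by $U$. Let $S$ be the closure of the points $s_U=(c(U),h(c(U)))$ in $\prod_j2^{\cP_j}\times[0,\infty]$. Every $(c,z)\in S$ has $z\ge h(c)$. Define
\[ (c,z)\vee(c',z')=\big(c\cup c',\max\{z,z',h(c\cup c')\}\big). \]
Restricting the supremum in $h(c\cup c')$ to $j\le n$ changes this maximum by at most $1/n$. So the operation is continuous. Also $s_U\vee s_{U'}=s_{U\cup U'}$.

For closed subsets $\Gamma,\Gamma'$ of $S\times\Lambda$ and $*\in\{\vee,\wedge\}$, put
\[ \Gamma*\Gamma'=\{(s\vee s',E*E'):(s,E)\in\Gamma,\ (s',E')\in\Gamma'\}. \]
These operations are continuous in the Hausdorff metric. For an increasing function $U\mapsto f(U)\in\Lambda$, let $\Gamma(f)$ be the closure of $\{(s_U,E):E\le f(U)\}$. Monotonicity and distributivity give $\Gamma(f*f')=\Gamma(f)*\Gamma(f')$. Hence the closure $\cL$ of the set of all $\Gamma(f)$ is a compact metrizable distributive lattice. Each of its elements contains $S\times\{0\}$.

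For an open set $O$, the set of $y$ such that $\Gamma(f_y)$ meets $O$ is a projection of a Borel set. So $y\mapsto\Gamma(f_y)$ is $\nu$-measurable. Its law $\mu$ is balanced, by \eqref{eq:rec}.

Let $\cL_0$ be the closed set of $\Gamma$ such that $|E|\le\frac13$ for all $((c,z),E)\in\Gamma$ with $z<1$. Let $\cL_1$ be the closed set of $\Gamma$ containing a point $((c,0),1)$. Then $\mu(\cL_0)\geq\nu(B)>\frac12$ and $\mu(\cL_1)\ge\nu(A)>0$.

Suppose that $\mu$ is cubical. Its cube then contains antipodal points $\Gamma,\Gamma'\in\cL_0$ and a point $\Gamma_1\in\cL_1$. We have $m(\Gamma,\Gamma',\Gamma_1)=\Gamma_1$, so $\Gamma\vee\Gamma'=\Gamma\vee\Gamma'\vee\Gamma_1$. The right side contains a point $((c,0),1)$. Every point $((c,0),E)$ of the left side has $|E|\le\frac23$. This is a contradiction.
\end{proof}

\section{Matchings and masses}\label{sec:match}

Fix $y\in X_0$ and a thin $U$. Take $t=1$, and discard the particles whose cell misses $U$. A split of stage $j$ now produces at most $K_j=2^{2j+1}$ broods, which we order. Put $Q_j=K_1\cdots K_j$ and $\kappa_j=K_jb_jp_j$. We require $N_j\ge Q_{j+1}$ and $\kappa_j\le1/L_{j-1}$.

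Fix $n_*$, and consider the event that $y$ is accepted through coincidences $y_u=x_v$ with $|u|,|v|\le n_*$. It suffices to bound its probability uniformly in $n_*$. No parameter will depend on $y$, $U$ or $n_*$.

On this event choose an accepting subtree, and for each leaf choose a particle and a point $x\in U$ that claim it. Continue the subtree below the leaf along the descendants of that particle, taking at each split a brood whose cell contains $x$. We get a leafless binary subtree $\tau$, each ray of which comes with a \emph{line} of particles starting at the root. Give the rays of $\tau$ the uniform probability measure. Let $\sigma(q,u)$ be the measure of the rays through $u$ whose line contains the particle $q$. Off the event, put $\tau=\varnothing$ and $\sigma=0$.

\subsection*{Matchings}
Choose $j_*\ge2$ such that $\cP_{j_*}$ separates $U$ and $L_{j_*-1}\ge9^{n_*}$. In each remaining cell of $\cP_j$ choose a representative $x\in U$. For $j<j_*$ and $|v|=L_j$ put
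\[ d_j(v,u)=\min\{1,L_j^2\Delta_{L_j}(x_v,y_u)\}\quad\text{if }\big||u|-L_j\big|\le\log_9L_j, \]
and $d_j(v,u)=1$ otherwise. For $j\ge j_*$ and $|v|=L_j$, put $d_j(v,u)=0$ if $(v,u)=(v_0z,u_0z)$ with $x_{v_0}=y_{u_0}$ and $|v_0|,|u_0|\le n_*$. Otherwise put $d_j(v,u)=1$.

We say that $v$ is \emph{matched} to $u$ if $d_j(v,u)<1$. These notions depend on a cell of $\cP_j$, which will always be the one containing the cell of the particle at hand.

\begin{lemma}\label{lem:anti}
Each $v$ is matched to at most one vertex, and distinct $v$ are matched to incomparable vertices.
\end{lemma}

\begin{proof}
By \eqref{eq:typ}, matched pairs satisfy $|\cov(v,v')-\cov(u,u')|\le4/L_j$. If $v=v'$ this forces $u=u'$. If $v\ne v'$ then $\cov(v,v')=0$, whereas comparable $u,u'$ would have $\cov(u,u')\ge L_j^{-1/2}$.
\end{proof}

Let $|v|\le L_j$. A matched pair $(v',u')$ is \emph{counted} by $(v,w)$ if $v'\succeq v$, $u'\succeq w$ and $|u'|-|w|=|v'|-|v|$. Let $s_j(v,w)$ be $3^{|v|-L_j}$ times the number of counted pairs, and put $\alpha_j=1-s_j$. The sum of $s_j$ over a level, in either variable, is at most $1$. For any bijection $v_i\mapsto w_i$ between the children of $v$ and of $w$ we have $\alpha_j(v,w)\le\frac13\sum_i\alpha_j(v_i,w_i)$.

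Define $D_j=d_j$ when $|v|=L_j$, and for $|v|<L_j$ put
\[ D_j(v,w)=\min\Big\{1,\ \theta_j\min\sum_iD_j(v_i,w_i)\Big\}, \]
the inner minimum being over bijections. Define $D_j'$ in the same way with $\theta_j'$. Then $\alpha_j\le D_j\le D_j'$.

\begin{lemma}\label{lem:comp}
If $j<j_*$, $|v|\le L_j/2$ and $\big||w|-|v|\big|\le\log_9L_j$, then
\[ D_j'(v,w)\le D_{j+1}(v,w)+2^{-L_j}. \]
\end{lemma}

\begin{proof}
Write $L=L_j$, and let $x$ represent the cell of $\cP_{j+1}$. Let $|v'|=L$ and $|w'|-|v'|=|w|-|v|$. Unfold the recursion for $D_{j+1}(v',w')$ until the value $1$ or the level $L_{j+1}$ is reached. At a resulting pair of depth $n$, the distance $\Delta_L$ is at most $2(L+n)$ times the value of the pair, by \eqref{eq:typ}. Since $3^{-1/2}<0.6$, equation \eqref{eq:sum} gives $\Delta_L(x_{v'},y_{w'})\le CL\,D_{j+1}(v',w')$. Hence
\[ d_j(v',w')\le CL^3D_{j+1}(v',w')+L^2100^{-L}. \]
Now unfold $D_{j+1}(v,w)$ down to level $L$ and use the same bijections for $D_j'$. The claim follows once $CL^3(\theta_j'/\theta_{j+1})^{L/2}\le1$.
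\end{proof}

\subsection*{Masses}
A particle is \emph{$j$-principal} unless its ancestry took a brood other than the first at a late split of stage $j$. For a particle $q$ and a vertex $u$, both of level at most $N_j$, put
\[ \psi_u^j(q)=\sum2^{|u|-|u'|}. \]
The sum is over the $j$-principal descendants of $q$ at level $L_j$ whose position is matched to some $u'\succeq u$. This \emph{mass} is additive over the children of $q$, and it is half the sum of the masses at the children of $u$.

The \emph{main tree} of $q$ is obtained by always taking the first brood. It is a uniformly random binary subtree, and its contribution to the mass is the \emph{main part}. Let $q$ have stage at least $j$ and position $v$. The remainder of the mass then comes from early splits. Pair by pair, its mean is at most $\kappa_j$ times that of the main part.

To a set of matched pairs $(v',u')$ below $(v,u)$ attach the numbers
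\[ \lambda=\sum3^{|v|-|v'|},\qquad V=\sum3^{|u|-|u'|}. \]
Both are at most $1$, by Lemma~\ref{lem:anti}. Put $\delta=\log_3\frac32>\frac13$. By H\"older's inequality, the mean contribution of these pairs to the main part is
\begin{equation}\label{eq:holder}
\sum(2/3)^{|v'|-|v|}\,2^{|u|-|u'|}\le\lambda^\delta V^{1-\delta}.
\end{equation}
Down to level $L_j$, the descendants of any particle are covered by at most $Q_j$ uniformly random binary subtrees. Therefore
\begin{equation}\label{eq:l3}
\sum_{|u|=n}\big(\E\psi^j_u(q)\big)^3\le Q_j^3.
\end{equation}

For any $u\in T$, let $\hat\psi_u^j(q)$ be the infimum of the sums $\sum_{q'}\psi_u^{i(q')}(q')$. Here $q'$ runs over a finite set met by every line of descent from $q$, possibly the set $\{q\}$, and the $i(q')\ge j$ are any indices for which the terms are defined. This quantity is subadditive over the children of $q$. It is at most $\hat\psi^{j+1}_u(q)$, and at most $\psi^j_u(q)$ when that is defined. Apply \eqref{eq:l3} at the stage $i$ with $N_{i-1}<n\le N_i$. For $q$ of level at most $N_j$ we get
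\begin{equation}\label{eq:tail}
\sum_{|u|=n}\big(\E\hat\psi^j_u(q)\big)^3\le n^3\qquad(n>N_j).
\end{equation}

For a deterministic function $\beta:T\to[0,\infty)$ put
\[ \|\beta\|_w=\sum_{u\succeq w}0.7^{|u|-|w|}\beta(u)^3, \]
which is the cube of a seminorm. Let $H^j(q,w,\beta)$ be the event that there is a \emph{refutation}: a finite binary subtree at $w$ whose leaf set $\Theta$ satisfies
\[ \hat\psi^j_u(q)<1\quad(u\in\Theta),\qquad \sum_{u\in\Theta}\frac{\beta(u)}{1-\hat\psi_u^j(q)}\le1. \]
We call the last sum the \emph{cost}. The event depends only on the descendants of $q$. In applications $\beta$ is a multiple of the mean mass supplied by all other particles.

Consider the following statements, in which $c_0,C_0>0$ are absolute constants.
\begin{enumerate}
\item[(R$_j$)] If $q$ has stage $j$ and position $v$, with $|v|\le L_{j-1}$, then for all $|w|\le2L_{j-1}$ and all $\beta$,
\[ \PP\big(H^j(q,w,\beta)\big)\ge c_0D_j(v,w)-C_0\|\beta\|_w-1/L_{j-1}. \]
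\item[(M$_j$)] With probability at least $1-100^{-N_j}$, all $q$ and $u$ of level at most $N_j$ satisfy
\[ \sigma(q,u)\le2^{-|u|}\psi_u^j(q)+100^{-N_j}. \]
\end{enumerate}

\begin{proposition}\label{prop:R}
$(\mathrm R_j)$ holds for all $j\le j_*$.
\end{proposition}

\begin{proposition}\label{prop:M}
$(\mathrm M_j)$ holds for all $j$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Fix $x\in A$. Let $B$ consist of the $y\in X_0$ such that $\Delta_{L_1}(x_v,y_u)\ge2L_1^{-2}$ for all $|v|=L_1$ and $|u|\le2L_1$. A union bound gives $\nu(B)>0.8$. For $y\in B$ nothing is matched at stage $1$, so $\psi^1=0$. On the acceptance event $\sigma$ equals $1$ at the root. By (M$_1$), this event has probability at most $100^{-N_1}$. Now let $n_*\to\infty$.
\end{proof}

\section{Refutations}\label{sec:ref}

In this section we drop the index $j$. The particle $q$ has stage $j$ and position $v$, with $|v|\le b$, and $|w|\le3b$. We write $H=H(q,w,\beta)$. Constants $C$ are absolute unless they carry a subscript.

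\begin{lemma}\label{lem:leak}
Suppose that a set of matched pairs below $(v,u)$ has $\lambda,V\le\alpha$. The probability that it contributes at least $\frac14$ to $\psi_u(q)$ is at most $C(\alpha^{1.1}+\kappa\alpha)$.
\end{lemma}

\begin{proof}
We may assume $\alpha\le1$. Let $n=L-|v|$, and let $\zeta$ be $2^{-n}$ times the number of positions of these pairs that lie on the main tree. Given that one particular position lies there, the mean of $\zeta$ is at most $2^{-k}+(3/2)^k\lambda$ for each $0\le k\le n$. The first term accounts for the positions sharing $k$ digits below $v$ with the given one. Taking $3^{-k}$ comparable to $\lambda$ gives $\E\zeta^2\le C\alpha^{3/2}$.

The pairs with $|u'|-|u|\ge n-h$ contribute at most $2^h\zeta$ to the main part. The others contribute at most $(2/3)^hV$ in mean. So the probability is at most $C(4^h\alpha^{3/2}+(2/3)^h\alpha+\kappa\alpha)$. Take $6^h$ comparable to $\alpha^{-1/2}$.
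\end{proof}

An \emph{alignment of depth $J$} is an isomorphism $\pi$ between the trees of depth $J$ below $v$ and below $w$. Its \emph{defects} are the numbers $\alpha(z,\pi z)$ for $z$ at depth $J$, and $\bar\alpha$ denotes their average. Let $Z$ be the set of positions of the main tree at depth $J$.

\begin{lemma}\label{lem:loss}
For every alignment of depth $J\ge0$,
\[ \E\Big[2^{-J}\sum_{z\in Z}\psi_{\pi z}(q)\Big]\le1-\bar\alpha/18+\kappa. \]
\end{lemma}

\begin{proof}
The remainder contributes at most $\kappa$. Let $n=L-|v|$. Take a matched pair $(v',u')$ below $(v,\pi z)$, and put $d=|u'|-|w|-n$. Through the main part it contributes $3^{-n}2^{-d}$ if $v'\succeq z$, and at most half of that otherwise. For integers $d$ we have $2^{-d}\le\frac13+\frac23 3^{-d}$, with a gap of at least $\frac1{18}$ when $d\ne0$.

So the contribution is at most $\frac133^{-n}+\frac233^{|w|-|u'|}$. It is smaller by at least $3^{-n}/18$ unless the pair is counted by $(z,\pi z)$. A position $v'$ that is not matched below $w$ contributes $0\le3^{-n}(\frac13-\frac1{18})$. Now sum over $v'$.
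\end{proof}

\begin{lemma}\label{lem:align}
For all $J$ and $\alpha'>0$ there is $\eps'>0$ with the following property. If $\alpha(v,w)$, $\|\beta\|_w$, $\kappa$ and $\PP(H)$ are at most $\eps'$, and $|w|+J\le N$, then some alignment of depth $J$ has all its defects at most $\alpha'$.
\end{lemma}

\begin{proof}
Consider a sequence of instances in which the four quantities tend to zero. Let $\psi_u^\circ$ be the contribution to the main part of the pairs counted by $(v,w)$. By \eqref{eq:holder}, $\psi_u(q)-\psi^\circ_u\to0$ in mean for $u$ at depth at most $J$ below $w$.

Fix $\eta>0$. A binary subtree with all leaves at depth $J$ and of mass at most $1-\eta$ is eventually a refutation. By (T2), with probability tending to $1$ there is a binary subtree whose leaves at depth $J$ all have mass above $1-\eta$. On the other hand, the $\psi_u^\circ$ at depth $J$ sum to at most $2^J$. Hence all $\psi^\circ_u$ at depth at most $J$ approach $\{0,1\}$ in probability.

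Let $u$ be a child of $w$. If the main tree chooses the children $v_i,v_k$, then $\psi_u^\circ=\zeta_i+\zeta_k$. Here the three variables $\zeta_i\in[0,1]$ are independent, with means $s(v_i,u)$. The sum of these means is at most $1$, and it tends to $1$ because $s(v,w)\to1$.

Pass to limits in law, so that all pairwise sums lie in $\{0,1\}$. A non-constant $\zeta_i$ would take the values $0$ and $1$ and force the other two to vanish. Its mean would then be $1$, which is absurd. So all three are constant, and one of them equals $1$. This matches the children of $w$ bijectively with those of $v$, with defects tending to zero. Conditioning on $v_i$ being chosen, we see that the masses $\psi^\circ$ of each child pair again approach $\{0,1\}$. So the argument can be repeated down to depth $J$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $j<j_*$ and assume $(\mathrm R_{j+1})$. There are $\eps',c_K>0$, depending only on $K$, such that the following holds for large $N$ and $L$. If $a\le|v|<b$, $D'(v,w)\ge\frac14$ and $\alpha(v,w),\|\beta\|_w,\kappa\le\eps'$, then $\PP(H)\ge c_Kp$.
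\end{lemma}

\begin{proof}
Choose $J'$ with $\frac14\,0.62^{-J'}\ge K^2+1$. Put $c'=c_03^{-J'}/2$ and $R=8K/c'^K$. We may assume $\PP(H)\le\eps'$. By Lemma~\ref{lem:align} there is then an alignment $\pi$ of depth $J'$ with defects at most $\alpha'$, where $\alpha'$ is as small as we wish in terms of $K$.

We have $\sum_zD'(z,\pi z)\ge K^2+1$, so at least $K^2$ of the terms are at least $3^{-J'}$. By (T3), $K$ of the corresponding vertices, say $z_1,\dots,z_K$, are leaves of one binary subtree $\mathcal B$ with all leaves at depth $J'$. With probability at least $p\,3^{-KJ'}$, the particle $q$ splits and, for each $i$, the descendants of its $i$-th brood occupy $z_i$ and no other leaf of $\mathcal B$. Condition on such a configuration at depth $J'$.

Let $q_i$ be the particle at $z_i$. Let $Y_i(u)$ be the sum of $\hat\psi_u(q')$ over the other descendants $q'$ of $q$ at this depth, and put $\beta_i=R(\beta+\E Y_i)$. Each such $q'$ has $\lambda\le\alpha'$ below $\pi z_i$. By \eqref{eq:holder} and \eqref{eq:tail}, $\|\beta_i\|_{\pi z_i}$ is therefore as small as we wish. By (R$_{j+1}$) and Lemma~\ref{lem:comp}, each of the independent events $H^{j+1}(q_i,\pi z_i,\beta_i)$ has probability at least $c'$.

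Let $\Theta_i$ be the leaf sets of these refutations. The function $Y_i$ is independent of the descendants of $q_i$. By Markov's inequality, outside an event of probability $2K/R$ we have, for every $i$ with a refutation,
\[ \sum_{u\in\Theta_i}\frac{Y_i(u)}{1-\hat\psi^{j+1}_u(q_i)}\le\frac12. \]
Then $1-\hat\psi_u(q)\ge\frac12(1-\hat\psi^{j+1}_u(q_i))$ on $\Theta_i$. By \eqref{eq:holder}, outside an event of probability $C_K\alpha'$, every unoccupied leaf $z$ of $\mathcal B$ has $\psi_{\pi z}(q)\le\frac12$.

Attach the refutations to $\pi\mathcal B$. The resulting subtree has cost at most $2K/R+C_K\eps'^{1/3}\le1$. So $H$ has conditional probability at least $c'^K/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
We use downward induction, so either $j=j_*$ or (R$_{j+1}$) holds. Put
\[ \eps_l=\eps_0\,0.999^{(\min(l,a)-L_{j-1})^+}. \]
Then $p=\eps_a^{1.02}$, and $\kappa\le\eps_a^{1.01}$ for large $a$. Let $J$ be a large absolute constant, chosen before $\eps_0$.

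Call $(v,w)$ \emph{tame} if $\alpha(v,w)\le\eps_{|v|}$. A tame pair is \emph{terminal} in the following cases:
\begin{enumerate}
\item[(i)] $|v|=b$;
\item[(ii)] $|v|<b$ and no bijection makes all three pairs of children tame;
\item[(iii)] $a\le|v|<b$ and $D'(v,w)\ge\frac14$.
\end{enumerate}
For a non-terminal tame pair the bijection is unique. Following these bijections until terminal pairs are reached gives a finite tree $\mathcal T(v,w)$ of tame pairs.

Let $\bar\beta(u)$ be the average of $\beta$ at depth $J$ below $u$. For a tame pair with $|v|=l$ put $\Pi=D+\alpha/\eps_l\le2$ and
\[ \cN(\beta)=\eps_l^{-1/2}\|\beta\|_w+10^9\sum_{(v',w')\in\mathcal T(v,w)}0.69^{|v'|-l}\big(\bar\beta(w')/\eps_{|v'|}\big)^3. \]
Put $G=\Pi$ in case (i), and $G=0$ in cases (ii) and (iii). For a non-terminal pair put $G=\theta\sum_iG_i+10^{-b}$. A subscript $i$ always refers to the child pair $(v_i,w_i)$. We claim that every tame pair satisfies
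\begin{equation}\label{eq:claim}
\PP(H)\ge\eps_l^{1.05}\big(\Pi-G-\cN(\beta)\big).
\end{equation}
We may assume $\cN(\beta)\le2$. Then $\|\beta\|_w\le2\sqrt{\eps_l}$ and $\bar\beta(w)\le0.0013\,\eps_l$.

\smallskip
\emph{Cases (i) and (iii).} Case (i) is trivial. If $j<j_*$, case (iii) follows from Lemma~\ref{lem:split}, since $c_K\eps_a^{1.02}\ge2\eps_a^{1.05}$ for large $a$. If $j=j_*$, case (iii) does not occur. Indeed, a pair with $|v|\ge n_*$ that counts one matched pair then has $D'=0$.

\smallskip
\emph{Case (ii).} Suppose $\PP(H)<2\eps_l^{1.05}$. Lemma~\ref{lem:align} gives an alignment $\pi$ of depth $J$ whose defects are as small as we wish, provided $\eps_0$ is small. By (ii), $\bar\alpha\ge\eps_l/4$. Put
\[ \Xi=2^{-J}\sum_{z\in Z}\big(1-\psi_{\pi z}(q)-2\beta(\pi z)\big)\le1. \]
By Lemma~\ref{lem:loss}, $\PP(\Xi>0)\ge\E\Xi\ge\bar\alpha/18-\kappa-2\bar\beta(w)\ge\bar\alpha/40$.

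The matched pairs below $(v,\pi z)$ whose position is not below $z$ have $\lambda,V\le3^J\bar\alpha$. By Lemma~\ref{lem:leak}, all $z\notin Z$ have $\psi_{\pi z}(q)\le\frac12$ outside an event of probability $C_J(\bar\alpha^{1.1}+\kappa)\le\bar\alpha/80$.

Suppose that this holds and that $\Xi>0$. Take $z\in Z$ with $1-\psi_{\pi z}(q)>2\beta(\pi z)$. There is a binary subtree with all leaves at depth $J$ whose only leaf in $Z$ is $z$. Its image under $\pi$ has cost at most $\frac12+2\cdot3^J\bar\beta(w)\le1$. So $\PP(H)\ge\eps_l/320$, a contradiction.

\smallskip
\emph{Non-terminal pairs.} Assume \eqref{eq:claim} for the child pairs. Put $\Sigma=\sum_i\alpha_i/\eps_{l+1}\le3$. Since $\alpha/\eps_l\le\Sigma/3$ and $\theta>0.6$,
\begin{equation}\label{eq:gain}
\theta\sum_i\Pi_i\ge\Pi+\Sigma/4.
\end{equation}
Let $q_i$ denote a particle at $v_i$ with the stage and cell of $q$. Put
\[ y_i(u)=\sum_{k\ne i}\E\hat\psi_u(q_k),\qquad \beta_i=1.01\beta+10^5y_i. \]

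We first estimate $\cN_i(y_i)$. Fix $k\ne i$. The numbers $\lambda$ belonging to $(v_k,u)$ sum to at most $\alpha_k$ as $u$ runs over one level below $w_i$. If $(v',u)\in\mathcal T(v_i,w_i)$, then also $V\le\eps_{|v'|}$. The average of a mass at depth $J$ below $u$ is $(2/3)^J$ times its value at $u$. So by \eqref{eq:holder} the levels up to $N$ contribute at most
\[ C\big(\sqrt{\eps_0}+(2/3)^{3J}\big)\Sigma \]
to $\cN_i(y_i)$. By \eqref{eq:tail}, the deeper levels contribute an amount that tends to zero as $N\to\infty$. Moreover,
\[ \cN_i(\beta_i)\le1.05\,\cN_i(\beta)+C\cN_i(y_i),\qquad \sum_i\cN_i(\beta)\le\cN(\beta)/0.69. \]
With $J$ large, $\eps_0$ small and $N$ large, we obtain
\begin{equation}\label{eq:norm}
\theta\sum_i\cN_i(\beta_i)\le\cN(\beta)+\Sigma/8+10^{-b}.
\end{equation}

Suppose that $q$ does not split and has children $q_i,q_k$. Let $w'$ be the child of $w$ other than $w_i,w_k$. Suppose that $H(q_i,w_i,\beta_i)$ holds, with leaf set $\Theta$. With conditional probability at least $0.995$,
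\[ \sum_{u\in\Theta}\frac{\hat\psi_u(q_k)}{1-\hat\psi_u(q_i)}\le0.002. \]
Then the cost of $\Theta$ for $q$ and $\beta$ is at most $(1.01\cdot0.998)^{-1}<0.993$. If also $\psi_{w'}(q)\le\frac12$, adding the leaf $w'$ gives a refutation at $w$.

By Lemma~\ref{lem:leak}, the condition on $w'$ fails with probability at most $C\eps_l^{1.1}\Sigma\le\eps_l^{1.05}\Sigma/8$. Put $P_i=\min\{10^{-3},\PP(H(q_i,w_i,\beta_i))\}$. Take independent subevents of probabilities $P_i$ and $P_k$, and apply inclusion--exclusion. Averaging over the three pairs gives
\[ \PP(H)\ge0.66(1-p)\sum_iP_i-\eps_l^{1.05}\Sigma/8
\ge\eps_l^{1.05}\Big(\theta\sum_i\big(\Pi_i-G_i-\cN_i(\beta_i)\big)^+-\Sigma/8\Big). \]
Together with \eqref{eq:gain} and \eqref{eq:norm}, this proves \eqref{eq:claim}.

\smallskip
\emph{Conclusion.} A non-terminal pair with $l\ge a$ has $D'<\frac14$. An optimal bijection for $D'$ then has all defects below $\frac12$, so it is the tame bijection, and $D'=\theta'\sum_iD_i'$. At level $b$ we have $G\le2D'/\eps_a$. Hence every tame pair with $l\le L_{j-1}$ has
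\[ G\le2\cdot3^a\eps_a^{-1}(\theta/\theta')^{b-a}+(3/10)^b\le1/L_{j-1}, \]
provided $a$ is large. Such a pair also has $\cN(\beta)\le C\|\beta\|_w$. So (R$_j$) holds for tame pairs, with $c_0=\eps_0^{1.05}$.

Suppose that $l\le L_{j-1}$ and the pair is not tame. Lemma~\ref{lem:loss} with depth $0$ gives $\E\psi_w(q)\le1-\eps_0/20$. Thus $\psi_w(q)\le1-\eps_0/40$ with probability at least $\eps_0/40$. In that event $\{w\}$ is a refutation, provided $\beta(w)\le\eps_0/40$. If $\beta(w)>\eps_0/40$, then (R$_j$) is trivial for large $C_0$.
\end{proof}

\section{The mass of an accepting tree}\label{sec:mass}

We say that a ray of $\tau$ \emph{passes through} $(v,w)$ if it contains $w$ and its line visits the position $v$.

\begin{lemma}\label{lem:pieces}
Given $j$, $n\ge N_j$ and $\eta>0$, there is $n'$, depending only on $j,n,\eta$, with the following property. Suppose that $j<j_*$, that $L_j\ge9^{n'}$, and that $(\mathrm R_{j+1})$ and $(\mathrm M_i)$ for all $i>j$ hold. Call a ray \emph{bad} if its line has stage $j+1$ at level $n$, but it passes through no pair $(v,w)$ with $n\le|v|,|w|\le n'$ and $\alpha_j(v,w)\le\eta$. Then the expected measure of the bad rays is at most $\eta$.
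\end{lemma}

We prove the lemma after deducing Proposition~\ref{prop:M} from it.

\begin{proof}[Proof of Proposition~\ref{prop:M}]
We treat $j\ge j_*$ directly and $j<j_*$ by downward induction. Write $r=r_j$, $k_i=k_{j,i}$, $k_0=N_j$ and $\eta=r^{-2}$. We require $k_1>3N_j$ and $k_{i+1}>n'(j,k_i,\eta)$ for $0\le i\le r$.

A \emph{piece} is a pair $(v,w)$ with $N_j\le|v|,|w|<k_{r+1}$ and $\alpha_j(v,w)\le\eta$. It is \emph{maximal} if it lies below no other piece with the same value of $|w|-|v|$. Distinct maximal pieces count disjoint sets of matched pairs. So \eqref{eq:holder} at the root gives, for each cell of $\cP_j$,
\begin{equation}\label{eq:kraft}
\sum_{\text{maximal }(v,w)}(2/3)^{|v|}2^{-|w|}\le(1-\eta)^{-1}\le2.
\end{equation}

Give a line the index $0$ if it left stage $j$ by an early split, and otherwise the index of its late split. A line of index $i$ has stage $j+1$ at level $k_i$. Apart from a set of rays of expected measure at most $(r+1)\eta$, a ray of index $i$ passes through a maximal piece with $|v|<k_{i+1}$. For $j<j_*$ this follows from Lemma~\ref{lem:pieces}. For $j\ge j_*$, every ray passes through a pair with $|v|=2N_j$ and $\alpha_j=0$, by the construction of $\tau$.

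The particle of such a ray at $v$ is $j$-principal, unless $i\ge1$ and $k_i\le|v|<k_{i+1}$. For a given piece this singles out at most one index. For a given cell, the expected number of particles at $v$ with that index is at most $Q_j(2/3)^{|v|}/r$. The rays through $w$ have measure at most $2^{-|w|}$. By \eqref{eq:kraft}, these exceptional rays have expected measure at most $C_j/r$.

Now let $q'$ be a $j$-principal particle at the position $v$ of a maximal piece $(v,w)$. Let $h$ be the proportion of its main tree at level $L_j$ that is not counted by the piece. Then $\E h\le\eta$. The counted particles are $j$-principal, and their weights $2^{-|u'|}$ add up to $2^{-|w|}(1-h)$. No particle of level $L_j$ is used twice in this way. By \eqref{eq:kraft}, the sum of all the errors $2^{-|w|}h$ has mean at most $C_j\eta$.

It follows that $\sigma(q,u)\le2^{-|u|}\psi_u^j(q)+e$ for all $q$ and $u$ of level at most $N_j$. Here $e$ is a single random variable with $\E e\le C_j/r$. Take $r$ large and apply Markov's inequality.
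\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Otherwise there is a sequence of counterexamples with $j,n,\eta$ fixed and $n'\to\infty$. All other data may vary, and $L_j\to\infty$. The symbol $o(1)$ refers to this sequence.

There are at most $2^nQ_j$ particles at level $n$. So we can condition on a history up to level $n$, and select a particle $q_0$ of stage $j+1$ at that level, with two properties. First, the bad rays whose line contains $q_0$ have expected measure bounded away from zero. Second, the inequalities of all (M$_i$), $i>j$, hold with probability $1-o(1)$. We may assume that the position of $q_0$ is fixed. Below, matchings, masses and refutations are those of stage $j+1$, and constants may depend on $j$ and $n$. Descendants of $q_0$ do not split before level $L_j$.

Define a measure $\PP^*$ on triples $(\omega,\gamma,\xi)$. Here $\omega$ is the outcome of the process, and $(\gamma,\xi)$ is a matched pair with $\gamma$ on the main tree of $q_0$, taken with weight $2^{-|\xi|}$. Write $\gamma_l,\xi_k$ for prefixes, and call $d=|\xi|-|\gamma|$ the \emph{shift}. The total mass of $\PP^*$ is at most $1$. Since $\lambda,V\le1$, the shifts $|d|>h$ carry mass at most $C(2/3)^h$.

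Scale $\PP^*$ down on each event $\{\gamma_{L_j}=v,\ \xi_{L_j}=u\}$, so that its mass given $\omega$ becomes the minimum of the old mass and $\sigma(q,u)$. Here $q$ is the descendant of $q_0$ at $v$. Call the resulting measure $\Q\le\PP^*$. By (M$_{j+1}$), and because $\kappa_{j+1}=o(1)$, it accounts for all but $o(1)$ of the rays whose line contains $q_0$. Let $\Q_d$ be its part of shift $d$.

Let $\lambda_d$ give mass $3^{-L_{j+1}}$ to each matched pair of shift $d$ whose position is below that of $q_0$. Extending words arbitrarily, we view it as a measure on $\partial T\times\partial T$. The law of $(\gamma,\xi)$ under $\Q_d$ is at most $(3/2)^n2^{-d}\lambda_d$. We pass to a subsequence along which these laws and the $\lambda_d$ converge weakly.

\smallskip
\emph{Step 1: the mean mass along a ray is at least one.}
Fix $k$. Under $\Q$ we have $\xi_k\in\tau$. So outside a set of measure $o(1)$, the masses $\psi_{\xi_k}(q)$ of the particles at level $n$ sum to at least $1-o(1)$. For $q\ne q_0$, independence, H\"older's inequality and \eqref{eq:l3} give
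\[ \int\psi_{\xi_k}(q)\,d\PP^*\le2^{-k}\sum_{|w|=k}\E\psi_w(q_0)\,\E\psi_w(q)\le C2^{-k}3^{k/3}. \]
Let $\Psi_k^h$ be the contribution of the shifts $|d|\le h$ to the main part of $\psi_{\xi_k}(q_0)$. Given $\omega$, the $\Q$-mass of $\{\xi_k=w\}$ is at most $2^{-k}$. So the rest of $\psi_{\xi_k}(q_0)$ has $\Q$-integral at most $C(2/3)^h+o(1)$.

Under $\PP^*$, given $(\gamma,\xi)$, the main tree consists of the path $\gamma$ and one independent side tree at each level. The side tree rooted at level $l$ contributes at most $2^{h+k-l}$ to $\Psi_k^h$. Using $V\le1$ when $l<k$, its mean contribution is at most $C_h(2/3)^{|k-l|}$. Thus $(\Psi^h_k)_k$ is uniformly approximated in $L^1$ by bounded, finitely dependent sequences. It therefore obeys the law of large numbers, uniformly in our instances. Its conditional mean is, up to $o(1)$,
\[ e_k^h=\sum_{|d|\le h}\sum_i2^{-i-1}x^k_{i,d},\qquad x_{i,d}^k=3^l\sum_z\lambda_d([z]\times[\xi_k]). \]
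Here $l=k-d+i$, the vertex $z$ runs over the two siblings of $\gamma_l$, and brackets denote cylinders. Terms with $l\le n$ are zero.

In the rest of this step and in Step 2 we use the limit measures, keeping the same names. We have shown that
\begin{equation}\label{eq:mean}
\limsup_{N\to\infty}\frac1N\sum_{k\le N}\int(1-e_k^h)\,d\Q\le C(2/3)^h.
\end{equation}

\smallskip
\emph{Step 2: most pairs along a ray have small defect.}
Let $\rho_d$ be the density of the first marginal of $\lambda_d$ with respect to the uniform measure on $\partial T$. Then $\sum_d\rho_d\le1$. The first marginal of $\Q$ is absolutely continuous. By the Lebesgue density theorem, $\limsup_kx^k_{i,d}\le2\rho_d(\gamma)$ almost everywhere. By Lemma~\ref{lem:anti}, $\sum_{i,d}3^{-i}x_{i,d}^k\le1$. Hence
\[ e_k^h\le\frac23+\sum_{|d|\le h}\sum_ic_ix_{i,d}^k,\qquad c_i=2^{-i-1}-2\cdot3^{-i-1}. \]
Here $c_i<0$ for $i\le0$, $c_i>0$ for $i\ge1$, and $\sum_{i\ge1}c_i=\frac16$.

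Compare this with \eqref{eq:mean} and let $h\to\infty$. We find that $\sum_d\rho_d(\gamma)=1$ almost everywhere for $\Q$. We also find that $x^k_{0,d}\to0$, and that $x_{i,d}^k\to2\rho_d(\gamma)$ for $i\ge1$. Convergence here means that the Ces\`aro averages of the $L^1(\Q)$ distances tend to zero. Let $s$ be the limit of $s_{j+1}$. Then, in the same sense,
\begin{equation}\label{eq:conv}
s(\gamma_{k-d},\xi_k)=\sum_{i\ge1}3^{-i}x_{i,d}^k\to\rho_d(\gamma),\qquad \sum_zs(z,\xi_k)=x_{0,d}^k\to0,
\end{equation}
where $z$ runs over the siblings of $\gamma_{k-d}$.

Suppose that $\rho_d,\rho_{d'}>0$ on a set of positive $\Q$-measure, with $d<d'$. Predict $\gamma_{k-d}$ from $\gamma_{k-d-1}$ as follows. Take the vertex $w$ of level $k$ maximizing $s(\gamma_{k-d'},w)$, and then the child $z$ of $\gamma_{k-d-1}$ maximizing $s(z,w)$. We have $\sum_ws(\gamma_{k-d'},w)\to\rho_{d'}(\gamma)$. So by \eqref{eq:conv} the frequency of correct predictions tends to $1$ in measure on that set. But for Lebesgue almost every $\gamma$ this frequency tends to $\frac13$, a contradiction.

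Therefore $\rho_d(\gamma)=1$ almost everywhere for $\Q_d$. We now return to the sequence of instances. Call a quantity depending on $l>n+|d|$ \emph{negligible} if the average of its absolute value over $l\le N$ tends to zero when we first take $\limsup$ along the sequence and then let $N\to\infty$. By \eqref{eq:conv},
\begin{equation}\label{eq:neg}
\int\alpha_{j+1}(\gamma_l,\xi_{l+d})\,d\Q_d\quad\text{is negligible for each }d.
\end{equation}

\smallskip
\emph{Step 3: most pairs along a ray have small $D_{j+1}$.}
Fix $d$, on which constants may now depend, and fix $R>1$. Consider the positions $v$ of level $l$ below $q_0$ for which some vertex $w(v)$ of level $l+d$ has $s_{j+1}(v,w(v))>\frac12$. The map $v\mapsto w(v)$ is well defined and injective. By \eqref{eq:neg}, $\xi_{l+d}=w(\gamma_l)$ outside a set of negligible $\Q_d$-measure.

Let $q_v$ be the descendant of $q_0$ at $v$, when it exists. Put
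\[ Y_v(u)=10^{-\max(|u|,N_{j+1})}+\sum_{q\ne q_v}\hat\psi_u(q),\qquad \beta_v=R\,\E[Y_v\mid q_v\text{ exists}], \]
where the sum is over all particles of level $l$. Let $H_v=H(q_v,w(v),\beta_v)$, and let $h_v$ be its probability given that $q_v$ exists. For the other positions put $H_v=\varnothing$ and $h_v=0$.

There are at most $4^{N_i}$ particles of level at most $N_i$. So when the inequalities of all (M$_i$), $i>j$, hold, every $u\in\tau$ has $\hat\psi_u(q_v)+Y_v(u)\ge1$. If moreover $H_v$ holds with leaf set $\Theta$ and $w(v)\in\tau$, then (T1) gives
\[ \sum_{u\in\Theta}\frac{Y_v(u)}{1-\hat\psi_u(q_v)}\ge1. \]
Given the descendants of $q_v$, this has probability at most $1/R$. Hence
\[ \Q_d\big(H_{\gamma_l},\ \xi_{l+d}=w(\gamma_l)\big)\le\sum_v2^{-l-d}\,\PP(q_v\text{ exists})/R+o(1)\le C/R+o(1). \]

Next we replace the indicator of $H_v$ by $h_v$. Let $\phi_l(v)$ be $2^l$ times the $\Q_d$-mass of $\{\gamma_l=v\}$ given $\omega$. For fixed $\omega$ this is a martingale on the main tree, bounded by $2^{-d}$. We have
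\[ \int(1_{H_{\gamma_l}}-h_{\gamma_l})\,d\Q_d=\E\sum_v2^{-l}\phi_l(v)(1_{H_v}-h_v). \]
For fixed $g$, replacing $\phi_l$ by $\phi_{l-g}$ makes a negligible error, by orthogonality of martingale increments. Given the history up to level $l$, the events $H_v$ are independent. So after this replacement the expression is at most $C2^{-g/2}$ in absolute value. As $g$ is arbitrary, $\int h_{\gamma_l}\,d\Q_d$ is at most $C/R$ plus a negligible quantity.

Finally we show that $\int\min\{1,\|\beta_{\gamma_l}\|_{w(\gamma_l)}\}\,d\Q_d$ is negligible. The first term of $Y_v$ and the levels beyond $N_{j+1}$ contribute $o(1)$, by \eqref{eq:tail}. At the other levels we bound $\hat\psi$ by $\psi$. By \eqref{eq:l3}, the particles not descending from $q_0$ contribute amounts whose sum over $v$ is bounded. This suffices for them, since $\Q_d(\gamma_l=v)\le C3^{-l}$.

For the descendants of $q_0$, put $\lambda(u)=\sum_{d'}\lambda_{d'}(\partial T\times[u])$. Given that $q_v$ exists, each position of level $L_{j+1}$ lies on the main tree of $q_0$ with probability at most $(2/3)^{L_{j+1}-l}$. Let $u$ be at depth $g$ below $w(v)$. The pairs below $u$ whose position is not below $v$ have $V\le3^g\alpha_{j+1}(v,w(v))$. As in \eqref{eq:holder}, these particles contribute at most
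\[ CR^3\big(3^l\lambda(w(v))\big)^{3\delta}\sum_{g\ge0}0.7^g\min\{1,3^g\alpha_{j+1}(v,w(v))\}. \]
The $\Q_d$-integral of $3^l\lambda(w(\gamma_l))$ is bounded, because $v\mapsto w(v)$ is injective. So the assertion follows from \eqref{eq:neg}.

Now (R$_{j+1}$) shows that $\int D_{j+1}(\gamma_l,\xi_{l+d})\,d\Q_d$ is at most $C/R$ plus a negligible quantity. As $R$ is arbitrary, it is negligible. By Lemma~\ref{lem:comp}, so is $\int\alpha_j(\gamma_l,\xi_{l+d})\,d\Q_d$. Since $n'\to\infty$, the bad rays have $\Q_d$-measure $o(1)$ for each $d$. The shifts $|d|>h$ carry mass at most $C(2/3)^h$, so the bad rays have $\Q$-measure $o(1)$. This contradicts the choice of $q_0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT1} U. Bader and A. Taller, \emph{Balanced measures on compact median algebras}, arXiv:2101.00437.

\bibitem{BT2} U. Bader and A. Taller, \emph{Compact median algebras are $\mu$-boundaries in a unique way}, arXiv:2310.02024.

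\bibitem{BoT} B. Bollob\'as and A. Thomason, \emph{Threshold functions}, Combinatorica \textbf{7} (1987), 35--38.

\bibitem{Gi} G. Gierz, \emph{A compact semilattice on the Hilbert cube with no interval homomorphism}, Proc. Amer. Math. Soc. \textbf{101} (1987), 592--594.

\bibitem{La} J. D. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. \textbf{32} (1970), 459--465.

\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18} (1990), 931--958.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. \textbf{23} (1995), 1125--1138.

\bibitem{Ro} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998.

\end{thebibliography}

\end{document}
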